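\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}{Question}

\def\sh{\mathcal{SH}}
\def\stab{\mathrm{Stab}}

\title{When are simultaneously hyperbolic elements generic?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a finitely generated group act on finitely many Gromov-hyperbolic spaces. We give a necessary and sufficient condition for exponentially generic elements of word balls to be simultaneously hyperbolic with linear translation lengths: no point may be almost fixed by a set of full growth rate. The criterion holds for all groups, all finite generating sets and all actions. For groups with rapid decay it is enough to test one point of each space.

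In higher rank the condition can fail. We prove that, for every generating set, exponentially generic elements are nevertheless hyperbolic on at least one factor. This holds for cocompact lattices in products of hyperbolic spaces, including the simple groups of Burger--Mozes, and for direct products of acylindrically hyperbolic groups, where it extends a theorem of Ding--Yang.
\end{abstract}
\maketitle

\section{Introduction}

We study the following counting problem.

\begin{question}\label{Que}
Let $G$ be a group with a finite generating set $S$, acting on Gromov-hyperbolic spaces $X_1,\ldots,X_l$. When do almost all elements of a large ball of $(G,S)$ act hyperbolically on every $X_i$?
\end{question}

Write $\sh(G)$ for the set of elements that are hyperbolic on every $X_i$, and $S^{\le n}$ for the ball of radius $n$. Cui--Wan \cite{CW25} proved that $\sh(G)$ has positive lower density as soon as each action has a hyperbolic element. Their theorem extends counting results of Wiest \cite{Wie17} and Cumplido--Wiest \cite{CuW18}. They also pointed out that the density need not be $1$, as $F_2\times F_3$ shows.

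The known positive answers to Question~\ref{Que} assume some form of rank one, or use special generating sets. Gekhtman--Taylor--Tiozzo treated non-elementary actions of hyperbolic groups \cite{GTT18}, and graph products and relatively hyperbolic groups with suitable generators \cite{GTT20}. Yang \cite{Yan20} treated word metrics with a strongly contracting element. For actions with a WPD element and arbitrary $S$, Choi \cite{Cho25} proved genericity and Ding--Yang \cite{DY26} proved exponential genericity. None of these results applies to an irreducible lattice in a product with an arbitrary generating set.

Our first result settles the exponential form of Question~\ref{Que} with no hypothesis on the group or on the actions. The \emph{growth rate} of a sequence of finite sets $E_n$ is $\limsup\frac1n\log\sharp E_n$. The growth rate of a subset $E\subset G$ is that of $E\cap S^{\le n}$, and $\omega$ denotes the growth rate of $G$. A property of elements of $S^{\le n}$ holds \emph{exponentially generically} if the proportion of elements that fail it decays exponentially in $n$. For an action on a space $X$ with basepoint $o$, put
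$$\tau(g)=\lim_{k\to\infty}\frac{d(o,g^ko)}{k},\qquad \stab_r(x)=\{g\in G: d(x,gx)\le r\}.$$
Thus $g$ is hyperbolic exactly when $\tau(g)>0$. We write $\tau_i$ for the translation length on $X_i$. We compare the two exponents
\begin{align*}
\nu(X)&=\lim_{\varepsilon\to0}\ \limsup_{n\to\infty}\frac1n\log\sharp\{g\in S^{\le n}:\tau(g)\le\varepsilon n\},\\
\sigma(X)&=\lim_{\varepsilon\to0}\ \limsup_{n\to\infty}\frac1n\log\ \sup_{x\in X}\sharp\big(\stab_{\varepsilon n}(x)\cap S^{\le n}\big).
\end{align*}

\begin{theorem}\label{Thm: criterion}
Let $G$ be any group with a finite generating set $S$. Every action of $G$ on a Gromov-hyperbolic space $X$ satisfies
$$\sigma(X)\le\nu(X)\le\frac{\omega+\sigma(X)}2.$$
Hence, for actions on Gromov-hyperbolic spaces $X_1,\ldots,X_l$, the following are equivalent.
\begin{enumerate}
\item For some $c>0$, exponentially generically $\tau_i(g)>cn$ for all $i$.
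\item $\sigma(X_i)<\omega$ for all $i$.
\end{enumerate}
\end{theorem}

In general it takes exponentially many sets $\stab_{\varepsilon n}(x)$ to cover the elements of small translation length. The theorem says that their union is negligible once each of them is. The upper bound is attained in Example~\ref{Exa: sharp}.

Let $\sigma_0(X)$ be defined like $\sigma(X)$, but with $x=o$ in place of the supremum. For a large class of groups this one point decides the question. The rapid decay property is recalled in Subsection~\ref{subsec: RD}. It holds for hyperbolic groups, for groups acting geometrically on CAT(0) cube complexes \cite{CR05}, for mapping class groups \cite{BM11}, and for their finitely generated subgroups.

\begin{theorem}\label{Thm: RD}
Suppose that $G$ has rapid decay. Then $\nu(X)\le(\omega+\sigma_0(X))/2$ for every action on a Gromov-hyperbolic space $X$. So the conditions of Theorem~\ref{Thm: criterion} hold if and only if $\sigma_0(X_i)<\omega$ for all $i$. In that case, for all $\eta>0$ and $k\ge1$, the following hold exponentially generically.
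\begin{enumerate}
\item An element $g\in S^{\le n}$ satisfies $\tau_i(g)\ge d(o_i,go_i)-\eta n$ for all $i$.
\item A $k$-tuple of elements of $S^{\le n}$ freely generates a free group whose orbits are quasi-isometrically embedded in every $X_i$. In particular, its non-trivial elements lie in $\sh(G)$.
\end{enumerate}
\end{theorem}

The condition $\sigma(X_i)<\omega$ may fail for every $i$ at once, as it does for $F_2\times F_2$ with its standard generators. The next two theorems show that generic elements are still hyperbolic somewhere, for every $S$. The first needs no irreducibility, rapid decay or WPD assumption.

\begin{defn}\label{Def: UP}
The diagonal action of $G$ on $X_1\times\cdots\times X_l$ is \emph{uniformly proper with exponents $h_1,\ldots,h_l>0$} if there is $C_0$ such that
$$\sharp\{g\in G: d(x_i,gx_i)\le R_i\text{ for all }i\}\le C_0\,e^{h_1R_1+\cdots+h_lR_l}$$
for all points $(x_1,\ldots,x_l)$ and all $R_i\ge0$.
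\end{defn}

This holds for every subgroup of a group whose diagonal action on a product of proper geodesic spaces is proper and cocompact (Lemma~\ref{Lem: UP}).

\begin{theorem}\label{Thm: proper}
Suppose that the diagonal action of $G$ on Gromov-hyperbolic spaces $X_1,\ldots,X_l$ is uniformly proper with exponents $h_1,\ldots,h_l$. For every finite generating set $S$ and every $\theta\ge0$, the sets
$$\{g\in S^{\le n}: h_1\tau_1(g)+\cdots+h_l\tau_l(g)\le\theta n\}$$
have growth rate at most $(l\omega+\theta)/(l+1)$. Hence, if $0\le\theta<\omega$, then exponentially generically $\sum_ih_i\tau_i(g)>\theta n$.
\end{theorem}

The threshold $\omega$ is optimal. For $F_2\times\cdots\times F_2$ with its standard generators we have $h_i=\omega=\log3$ and $\sum_i\tau_i(g)\le n$.

\begin{theorem}\label{Thm: AH}
Let $G=G_1\times\cdots\times G_l$, where each $G_i$ is finitely generated and acts coboundedly, acylindrically and non-elementarily on a quasi-tree $X_i$. For every finite generating set $S$ of $G$ and every $R\ge0$, exponentially generically $\max_i\tau_i(g)>R$.

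In particular, in a direct product of finitely generated acylindrically hyperbolic groups, exponentially generic elements have a coordinate that is Morse in its factor.
\end{theorem}

For $l=1$, the exponential genericity of Morse elements is due to Ding--Yang \cite{DY26}, and we obtain a short proof of it. The case $l\ge2$ does not follow formally from the case $l=1$, because $S$ may couple the factors arbitrarily.

The main ingredient is the following statement. Any set of nearly full growth has a subset of nearly full growth whose translation lengths are all nearly realized at a single point. Put
$$\beta_n=\max\{\sharp S^{\le a}\cdot\sharp S^{\le b}\cdot\sharp S^{\le c}:a+b+c=n\}=e^{\omega n+o(n)}.$$

\begin{theorem}\label{Thm: basepoint}
Let $G=\langle S\rangle$ act on Gromov-hyperbolic spaces $X_1,\ldots,X_l$. There is $C>0$ with the following property. For every $n\ge2$ and every $E\subset S^{\le n}$ there are points $x_i\in X_i$ such that
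$$\sharp\{g\in E: d(x_i,gx_i)\le\tau_i(g)+C\log n\text{ for all }i\}\ \ge\ \frac{(\sharp E)^{l+1}}{n^{C}\beta_n^{\,l}}.$$
If all the $X_i$ are quasi-trees, then $C\log n$ can be replaced by $C$.
\end{theorem}

The idea is that the point where $g$ has nearly minimal displacement can be read both from a prefix of a word for $g$ and from a disjoint suffix. In a set of nearly full growth, prefixes and suffixes are nearly independent. So the point they share is nearly constant.

\begin{remark}
\begin{enumerate}
\item We do not settle Question~\ref{Que} in the critical case $\sigma(X_i)=\omega$. There $\sh(G)$ may or may not have density $1$ (Example~\ref{Exa: critical}). Theorem~\ref{Thm: proper} does not cover non-uniform lattices, or actions that permute the factors.
\item Theorem~\ref{Thm: RD} fails without rapid decay (Example~\ref{Exa: lamp}).
\item Reducing genericity to a growth gap for elements that make little progress is the strategy of Yang \cite{Yan20}, who uses contracting elements for the reduction. Theorem~\ref{Thm: basepoint} replaces them by a Cauchy--Schwarz argument familiar from additive combinatorics.
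\item Lemma~\ref{Lem: tight} is a growth tightness statement. Inserting relators to prove such statements goes back at least to Arzhantseva--Lysenok \cite{AL02}. For $l=1$ the lemma is a case of \cite{DY26}. Products with $L^p$ metrics and strongly contracting factors were treated by Cashen--Tao \cite{CT16}.
\end{enumerate}
\end{remark}

\subsection{Applications}
For trees the criterion involves honest stabilizers.

\begin{corollary}\label{Cor: trees}
Let $G=\langle S\rangle$ act without inversions on simplicial trees $T_1,\ldots,T_l$. Then $\sh(G)$ is exponentially generic if and only if
$$\limsup_{n\to\infty}\frac1n\log\ \sup_{v}\sharp(G_v\cap S^{\le n})<\omega,$$
where $v$ ranges over the vertices of all the trees.
\end{corollary}

Under rapid decay and local finiteness, one subgroup per space is enough.

\begin{corollary}\label{Cor: graphs}
Let $G=\langle S\rangle$ have rapid decay and act with finitely many orbits of vertices on connected locally finite hyperbolic graphs $X_1,\ldots,X_l$. Choose vertices $o_i\in X_i$. Then $\sh(G)$ is exponentially generic if and only if every stabilizer $G_{o_i}$ has growth rate less than $\omega$.
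\end{corollary}

So the mechanism behind the example $F_2\times F_3$, a stabilizer of full growth, is the only obstruction for these groups. Both Corollary~\ref{Cor: graphs} and Theorem~\ref{Thm: proper} apply to every cocompact lattice in $\mathrm{Aut}(T_1)\times\cdots\times\mathrm{Aut}(T_l)$, where the $T_i$ are regular trees of finite valence at least $3$. This includes the simple groups of Burger--Mozes \cite{BM00}. In every Cayley graph of such a lattice, exponentially generic elements have linear translation length on some tree, and hence linear stable word length. Theorem~\ref{Thm: proper} also applies to cocompact lattices in $\mathrm{PSL}_2(\mathbb R)^l$. Theorem~\ref{Thm: AH} applies to every non-trivial right-angled Artin group with trivial center, since its irreducible direct factors are acylindrically hyperbolic \cite{Osi16}.

\paragraph{\textbf{Structure of the paper}}
Section~\ref{sec: base} proves Theorem~\ref{Thm: basepoint}. In Section~\ref{sec: SH}, Subsection~\ref{subsec: all} treats arbitrary groups and Subsection~\ref{subsec: RD} treats groups with rapid decay. Section~\ref{sec: one} proves Theorems~\ref{Thm: proper} and~\ref{Thm: AH} and ends with three examples.

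\section{Constructions of common basepoints}\label{sec: base}

\subsection{Preliminaries}
All spaces are geodesic and all actions are isometric. We may assume that $S$ is symmetric and contains $1$. Then every element of $S^{\le n}$ is a product of exactly $n$ letters. By submultiplicativity,
\begin{equation}\label{eq: growth}
e^{\omega a}\le\sharp S^{\le a}\le e^{\omega a+o(n)}\qquad\text{uniformly in }0\le a\le n.
\end{equation}
This gives $\beta_n=e^{\omega n+o(n)}$. It also shows that a property holds exponentially generically exactly when the exceptional sets have growth rate less than $\omega$.

Write $(x\cdot y)_o=\frac12(d(o,x)+d(o,y)-d(x,y))$. For a Gromov-hyperbolic space $X$ we can choose $\delta\ge0$ with the following three properties \cite[Chapter III.H.1]{BH99}.
\begin{enumerate}
\item[(H1)] Each side of a geodesic triangle is within $\delta$ of the union of the other two.
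\item[(H2)] $(x\cdot z)_w\ge\min\{(x\cdot y)_w,(y\cdot z)_w\}-\delta$ for all $w,x,y,z$.
\item[(H3)] If $0\le s\le(x\cdot y)_w$, then the points at distance $s$ from $w$ on geodesics $[w,x]$ and $[w,y]$ are at most $\delta$ apart.
\end{enumerate}
Fix $L\ge1$ with $d(o,so)\le L$ for all $s\in S$. When there are several spaces we use the same $\delta$ and $L$ for all of them. The next two lemmas are standard.

\begin{lemma}\label{Lem: chain}
Let $\kappa\ge0$ and $D>2\kappa+2\delta$. Suppose that $y_0,\ldots,y_m\in X$ satisfy $d(y_{j-1},y_j)\ge D$ and $(y_{j-1}\cdot y_{j+1})_{y_j}\le\kappa$ whenever these are defined. Then $d(y_0,y_m)\ge m(D-2\kappa-2\delta)$.
\end{lemma}

\begin{proof}
We show by induction that $(y_0\cdot y_{j+1})_{y_j}\le\kappa+\delta$ for $0\le j<m$. This is trivial for $j=0$. For $j\ge1$, the induction hypothesis gives
$$(y_0\cdot y_{j-1})_{y_j}=d(y_{j-1},y_j)-(y_0\cdot y_j)_{y_{j-1}}>\kappa+\delta.$$
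Since $(y_{j-1}\cdot y_{j+1})_{y_j}\le\kappa$, (H2) completes the induction. Therefore $d(y_0,y_{j+1})\ge d(y_0,y_j)+D-2\kappa-2\delta$ for all $j$.
\end{proof}

\begin{lemma}\label{Lem: path}
Put $\rho_n=\delta\lceil\log_2n\rceil+L$. Let $m\le n$, and let $y_0,\ldots,y_m$ be points with consecutive distances at most $L$. Then every point of a geodesic $[y_0,y_m]$ is within $\rho_n$ of some $y_t$. If $X$ is a quasi-tree, this holds with a constant $\rho_n$ independent of $n$.
\end{lemma}

\begin{proof}
The case $m\le1$ is clear. Otherwise apply (H1) to a triangle with vertices $y_0,y_{\lceil m/2\rceil},y_m$, and induct. The last assertion is the bottleneck property of quasi-trees \cite{Man05}.
\end{proof}

From now on, $r_n=2\rho_n+3\delta$. So $r_n=O(\log n)$ in general, and $r_n$ is constant for quasi-trees.

\subsection{Cutting a word}

\begin{lemma}\label{Lem: cut}
Let $g=s_1\cdots s_n$ with all $s_j\in S$. There are $0\le t\le t'\le n$ such that the prefix $u=s_1\cdots s_t$ and the suffix $v=s_{t'+1}\cdots s_n$ satisfy
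\begin{enumerate}
\item $d(uo,v^{-1}o)\le r_n$;
\item $d(uo,guo)\le\tau(g)+r_n$;
\item $d(o,uo)\ge\frac12(d(o,go)-\tau(g))-r_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $D=d(o,go)$, $\kappa=(g^{-1}o\cdot go)_o$ and $s=\min\{\kappa,D/2\}$. We have $\tau(g)\ge D-2\kappa-2\delta$. Indeed, if the right side is positive, this is Lemma~\ref{Lem: chain} for the points $g^jo$. Hence
\begin{equation}\label{eq: D}
D-2s\le\tau(g)+2\delta.
\end{equation}
Let $z$ and $z'$ be the points of a geodesic $[o,go]$ at distance $s$ from $o$ and from $go$, respectively. Then $g^{-1}z'$ lies on a geodesic $[o,g^{-1}o]$ at distance $s$ from $o$. By (H3), $d(z,g^{-1}z')\le\delta$. So
$$d(z,gz)\le d(z,z')+\delta\le\tau(g)+3\delta.$$

Put $y_j=s_1\cdots s_jo$. By Lemma~\ref{Lem: path} there is $t$ with $d(y_t,z)\le\rho_n$. As $y_t=uo$, this gives (2). Together with \eqref{eq: D} it gives (3).

The point $z'$ lies on $[z,go]$. By (H1), it is within $\delta$ of $[z,y_t]$ or of $[y_t,go]$. In the first case put $t'=t$. In the second case apply Lemma~\ref{Lem: path} to $y_t,\ldots,y_n$. Either way we get $t'\ge t$ with $d(y_{t'},z')\le\rho_n+\delta$. Since $g^{-1}y_{t'}=v^{-1}o$,
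$$d(uo,v^{-1}o)\le d(y_t,z)+d(z,g^{-1}z')+d(z',y_{t'})\le2\rho_n+2\delta.\qedhere$$
\end{proof}

\subsection{Existence of common basepoints}

\begin{lemma}\label{Lem: CS}
Let $U,W$ be non-empty finite sets and $F\subset U\times W$. There is $u\in U$ such that the set
$$F(u)=\{(u',w)\in F:(u,w)\in F\}$$
has at least $(\sharp F)^2/(\sharp U\cdot\sharp W)$ elements.
\end{lemma}

\begin{proof}
Let $\deg(w)$ be the number of $u$ with $(u,w)\in F$. By the Cauchy--Schwarz inequality, $\sum_u\sharp F(u)=\sum_w\deg(w)^2\ge(\sharp F)^2/\sharp W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm: basepoint}]
Assume that $E$ is non-empty. For each $g\in E$ fix a word of length $n$ representing it. For each $i$, fix indices $t_i\le t_i'$ given by Lemma~\ref{Lem: cut} for the action on $X_i$. By the Pigeonhole Principle, these $2l$ indices are constant on a subset $E_0\subset E$ with
$$\sharp E_0\ge\sharp E/(n+1)^{2l}.$$
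Say that $x\in X_i$ \emph{serves} $g$ if $d(x,gx)\le\tau_i(g)+5r_n$.

\smallskip
\textbf{Step 1: for every $i$ and every $F\subset E_0$, some point of $X_i$ serves at least $(\sharp F)^2/\beta_n$ elements of $F$.}

Cut the word for $g\in F$ at $t_i$ and $t_i'$, so that $g=umv$. The map $g\mapsto(u,(m,v))$ identifies $F$ with a subset of $U\times W$, where
$$U=S^{\le t_i},\qquad W=S^{\le t_i'-t_i}\times S^{\le n-t_i'}.$$
Note that $\sharp U\cdot\sharp W\le\beta_n$. Take $u$ from Lemma~\ref{Lem: CS}, and let $g'=u'mv$ be an element of $F(u)$. Both $(u,(m,v))$ and $(u',(m,v))$ belong to $F$. By Lemma~\ref{Lem: cut}(1), both $uo_i$ and $u'o_i$ are within $r_n$ of $v^{-1}o_i$. So $d(uo_i,u'o_i)\le2r_n$. Lemma~\ref{Lem: cut}(2) for $g'$ now gives
$$d(uo_i,g'uo_i)\le4r_n+d(u'o_i,g'u'o_i)\le\tau_i(g')+5r_n.$$
Thus $uo_i$ serves every element of $F(u)$.

\smallskip
\textbf{Step 2: combining the factors.}

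Fix $i$. Start with $F=E_0$. As long as $\sharp F\ge\sharp E_0/2l$, choose a point by Step 1 and delete from $F$ the elements that it serves. Each round deletes at least $(\sharp E_0)^2/(4l^2\beta_n)$ elements. So the number of rounds is at most
$$K=4l^2\beta_n/\sharp E_0.$$
We obtain a set $Y_i\subset X_i$ of at most $K$ points, such that fewer than $\sharp E_0/2l$ elements of $E_0$ are served by no point of $Y_i$.

At least half of the elements of $E_0$ are therefore served by a point of $Y_i$ for every $i$. Hence there is $(x_1,\ldots,x_l)\in Y_1\times\cdots\times Y_l$ whose coordinates all serve a common set of at least
$$\frac{\sharp E_0}{2K^l}=\frac{(\sharp E_0)^{l+1}}{2(4l^2\beta_n)^l}$$
elements. The theorem follows from the bounds on $\sharp E_0$ and $r_n$.
\end{proof}

\section{Genericity of simultaneously hyperbolic elements}\label{sec: SH}

\subsection{Arbitrary groups}\label{subsec: all}

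\begin{proof}[Proof of Theorem~\ref{Thm: criterion}]
Since $\tau(g)\le d(x,gx)$ for every $x$, we have $\sigma(X)\le\nu(X)$. For the other inequality, apply Theorem~\ref{Thm: basepoint} with $l=1$ to $E=\{g\in S^{\le n}:\tau(g)\le\varepsilon n\}$. Once $C\log n\le\varepsilon n$, it gives
$$(\sharp E)^2\le n^C\beta_n\,\sup_{x\in X}\sharp\big(\stab_{2\varepsilon n}(x)\cap S^{\le n}\big).$$
Taking growth rates and letting $\varepsilon\to0$, we get $2\nu(X)\le\omega+\sigma(X)$.

Condition (1) says that $\nu(X_i)<\omega$ for all $i$. By the two inequalities, this is equivalent to (2).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor: trees}]
It is enough to consider one tree, with a base vertex $o$. Put $M_n=\sup_v\sharp(G_v\cap S^{\le n})$. Let $Y$ be the finite set of vertices lying on the segments $[o,so]$, $s\in S$. We claim that the number $N_n$ of elliptic elements in $S^{\le n}$ satisfies
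$$M_n\le N_n\le(n+1)\,\sharp Y\,(\beta_nM_n)^{1/2},$$
which implies the corollary. The first inequality is clear.

An elliptic element $g=s_1\cdots s_n$ fixes the midpoint $z$ of $[o,go]$, which is a vertex. Every path from $o$ to $go$ passes through $z$. So $z=uy$ for some prefix $u=s_1\cdots s_t$ and some $y\in Y$. Write $g=uw$. Then $w^{-1}y=g^{-1}z=uy$.

Choose one such decomposition for each $g$. Fix $t$ and $y$, and let $F\subset S^{\le t}\times S^{\le n-t}$ be the set of pairs $(u,w)$ that arise. If $(u',w)\in F(u)$, then $u'y=w^{-1}y=uy$, so $u'w$ fixes $uy$. Distinct pairs in $F$ have distinct products. Hence $\sharp F(u)\le M_n$ for every $u$, and Lemma~\ref{Lem: CS} gives $(\sharp F)^2\le\beta_nM_n$. Summing over $t$ and $y$ proves the claim.
\end{proof}

\subsection{Groups with rapid decay}\label{subsec: RD}
A finitely generated group has \emph{rapid decay} \cite{Jol90} if there is an increasing polynomial $P$ such that $\|\phi*\psi\|_2\le P(n)\|\phi\|_2\|\psi\|_2$ whenever $\phi$ is supported in $S^{\le n}$. For $A\subset S^{\le n}$ and finite sets $B,K\subset G$, this gives
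\begin{equation}\label{eq: RD}
\sharp\{(a,b)\in A\times B:ab\in K\}=\langle1_A*1_B,1_K\rangle\le P(n)(\sharp A\cdot\sharp B\cdot\sharp K)^{1/2}.
\end{equation}

\begin{lemma}\label{Lem: close}
Suppose that $G$ has rapid decay and $\sigma_0(X)<\omega$. For every $\eta>0$ there is $c>0$ with the following property. If $n$ is large, $a,b\le n$ and $a+b\ge\eta n$, then
$$\sharp\{(u,u')\in S^{\le a}\times S^{\le b}:d(uo,u'o)\le r_n\}\le e^{\omega(a+b)-cn}.$$
\end{lemma}

\begin{proof}
Choose $\varepsilon>0$ and $\sigma'<\omega$ such that $K_j=\stab_{\varepsilon j}(o)\cap S^{\le j}$ has at most $e^{\sigma'j}$ elements for all large $j$. For large $n$ we have $r_n\le\varepsilon(a+b)$, so the pairs in question satisfy $u^{-1}u'\in K_{a+b}$. By \eqref{eq: RD} and \eqref{eq: growth}, their number is at most
$$e^{(\omega+\sigma')(a+b)/2+o(n)}.$$
Any positive $c<(\omega-\sigma')\eta/2$ works.
\end{proof}

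\begin{proof}[Proof of Theorem~\ref{Thm: RD}]
Let $g\in S^{\le n}$ satisfy $\tau(g)\le\varepsilon n$. By Lemma~\ref{Lem: cut}(2), we can write $g=uw$ with $u\in S^{\le t}$ and $w\in S^{\le n-t}$, so that the cyclic permutation $wu=u^{-1}gu$ lies in
$$K=\stab_{\varepsilon n+r_n}(o)\cap S^{\le n}.$$
By \eqref{eq: RD}, there are at most $(n+1)P(n)(\beta_n\,\sharp K)^{1/2}$ such elements $g$. This proves $2\nu(X)\le\omega+\sigma_0(X)$. Since $\sigma_0\le\sigma\le\nu$, the three exponents are either all less than $\omega$ or all equal to $\omega$.

Now assume that they are less than $\omega$ for every $X_i$. It suffices to prove (1) and (2) for one space $X=X_i$ at a time.

(1) Suppose that $d(o,go)-\tau(g)>\eta n$. Cut a word for $g$ as $g=umv$ by Lemma~\ref{Lem: cut}. Part (3) of that lemma gives $Lt\ge d(o,uo)\ge\eta n/2-r_n$. So $t\ge\eta n/3L$ for large $n$. Part (1) gives $d(uo,v^{-1}o)\le r_n$. For fixed $t$ and $t'$, Lemma~\ref{Lem: close} leaves at most $e^{\omega(t+n-t')-cn}$ choices for $(u,v)$, with $c>0$ depending on $\eta$. There are at most $e^{\omega(t'-t)+o(n)}$ choices for $m$. So the exceptional elements have growth rate at most $\omega-c$.

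(2) We first show that, for each $\eta>0$, exponentially few pairs $g,g'\in S^{\le n}$ satisfy $(go\cdot g'o)_o>\eta n$. For such a pair, the points of $[o,go]$ and $[o,g'o]$ at distance $\eta n$ from $o$ are $\delta$-close by (H3). By Lemma~\ref{Lem: path}, words for $g$ and $g'$ have prefixes $u$ and $u'$ with
$$d(uo,u'o)\le2\rho_n+\delta\le r_n,\qquad d(o,uo)\ge\eta n-\rho_n.$$
So the prefix $u$ has at least $\eta n/2L$ letters when $n$ is large. By Lemma~\ref{Lem: close} and \eqref{eq: growth}, there are at most $e^{2\omega n-cn+o(n)}$ such pairs, for some $c>0$. The ball is symmetric, so the same holds with $g$ or $g'$ inverted. Moreover,
$$(g^{-1}o\cdot go)_o=d(o,go)-\tfrac12d(o,g^2o)\le d(o,go)-\tau(g),$$
which is controlled by (1).

Choose $c_0>0$ such that exponentially generically $\tau(g)>c_0n$, and put $\eta=c_0/4$. For an exponentially generic tuple $(g_1,\ldots,g_k)$, every letter $a\in\{g_1^{\pm1},\ldots,g_k^{\pm1}\}$ then satisfies $d(o,ao)\ge c_0n$. Any two distinct letters $a,b$ satisfy $(ao\cdot bo)_o\le\eta n$. For large $n$, Lemma~\ref{Lem: chain} shows that a reduced word of length $m$ in these letters moves $o$ by at least $m(c_0n/2-2\delta)$. This proves (2).
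\end{proof}

\begin{lemma}\label{Lem: cobounded}
Suppose that $X$ is proper and that every point of $X$ is at distance less than $R$ from the orbit $Go$. Then $\sigma_0(X)$ equals the growth rate of $\stab_R(o)$.
\end{lemma}

\begin{proof}
One inequality is clear. For the other, choose a finite set $F\subset S^{\le\Lambda}$ such that the open $R$-balls centered in $Fo$ cover the closed $(R+1)$-ball about $o$.

Let $g\in\stab_{\varepsilon n}(o)\cap S^{\le n}$. Subdivide $[o,go]$ by points $p_0=o,\ldots,p_k=go$ at consecutive distances at most $1$, with $k\le\varepsilon n+1$. Inductively we find $f_1,\ldots,f_k\in F$ with $d(f_1\cdots f_jo,p_j)\le R$ for all $j$. So $(f_1\cdots f_k)^{-1}g\in\stab_R(o)$. With $N=\lceil\Lambda(\varepsilon n+1)\rceil$, this shows
$$\stab_{\varepsilon n}(o)\cap S^{\le n}\subset S^{\le N}\cdot\big(\stab_R(o)\cap S^{\le n+N}\big).$$
Take growth rates and let $\varepsilon\to0$.
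\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor: graphs}]
The stabilizers are disjoint from $\sh(G)$, so the condition is necessary. By local finiteness, $\stab_R(o_i)$ is a finite union of cosets of $G_{o_i}$, so the two sets have the same growth rate. The converse now follows from Lemma~\ref{Lem: cobounded} and Theorem~\ref{Thm: RD}.
\end{proof}

\section{Hyperbolicity on at least one factor}\label{sec: one}

In this section products carry the $\ell^\infty$-metric.

\subsection{Uniformly proper actions}

\begin{lemma}\label{Lem: UP}
Suppose that $\Gamma$ acts on proper geodesic spaces $X_1,\ldots,X_l$, and that the diagonal action is proper and cocompact. Then the action of every subgroup of $\Gamma$ is uniformly proper for some exponents.
\end{lemma}

\begin{proof}
By cocompactness there is $N\ge2$ such that every ball of radius $2$ in any $X_i$ is covered by $N$ unit balls. As $X_i$ is geodesic, every ball of radius $R$ is then covered by $N^{R+1}$ unit balls. By properness and cocompactness, $M=\sup_x\sharp\stab_2(x)$ is finite, where $x$ ranges over the product.

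If $gx$ and $g'x$ lie in the same product of unit balls, then $g^{-1}g'\in\stab_2(x)$. So the set in Definition~\ref{Def: UP} has at most $M\prod_iN^{R_i+1}$ elements.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm: proper}]
Elements of $S^{\le n}$ satisfy $0\le\tau_i(g)\le Ln$. So the set in the theorem splits into at most $(Ln+1)^l$ subsets $E$, on each of which the integers $R_i=\lfloor\tau_i(g)\rfloor$ are constant. If $E$ is non-empty, then $\sum_ih_iR_i\le\theta n$. Theorem~\ref{Thm: basepoint} and Definition~\ref{Def: UP} give
$$(\sharp E)^{l+1}\le n^C\beta_n^{\,l}\,C_0\exp\Big(\sum_ih_i(R_i+1+C\log n)\Big)\le e^{(l\omega+\theta)n+o(n)}.\qedhere$$
\end{proof}

\subsection{Direct products of acylindrically hyperbolic groups}
We use the following standard facts from small cancellation theory. Item (1) and the virtual cyclicity of $E$ come from Dahmani--Guirardel--Osin \cite[Chapters 5--7]{DGO17}. They also show that $E$ is hyperbolically embedded, so item (2) is a case of Sun's Cohen--Lyndon theorem \cite{Sun20}.

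\begin{proposition}\label{Prop: filling}
Let $H$ act coboundedly and acylindrically on a Gromov-hyperbolic space $X$, and let $f\in H$ be hyperbolic. Then $f$ lies in a unique maximal virtually cyclic subgroup $E$. For every $r>0$ there is $m\ge1$ such that $\langle f^m\rangle$ is normal in $E$ and the normal closure $N$ of $f^m$ in $H$ has the following properties.
\begin{enumerate}
\item Every non-trivial element of $N$ moves every point of $X$ by more than $r$.
\item $N$ is the free product of the subgroups $t\langle f^m\rangle t^{-1}$, where $t$ ranges over some left transversal of $NE$ in $H$.
\end{enumerate}
\end{proposition}

By (2), the abelianization of $N$ is free abelian with a basis indexed by $H/NE$. For $u\in H$, the class of $uf^mu^{-1}$ is, up to sign, the basis vector indexed by $uNE$.

Let $G=G_1\times\cdots\times G_l$ be as in Theorem~\ref{Thm: AH}, and let $r>0$. Choose hyperbolic elements $f_i\in G_i$, and let $E_i,m_i,N_i$ be given by Proposition~\ref{Prop: filling}. Put $N=N_1\times\cdots\times N_l$. Let $\bar\omega$ be the growth rate of $\bar G=G/N$ with respect to the image of $S$.

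\begin{lemma}\label{Lem: tight}
$\bar\omega<\omega$.
\end{lemma}

\begin{proof}
We have $\bar G=\prod_i\bar G_i$ with $\bar G_i=G_i/N_i$, and the image $\bar E_i$ of $E_i$ is finite. Fix word metrics on the groups $\bar G_i$. There is $\lambda\ge1$ such that $|q|\le\lambda\max_i|q_i|$ for all $q\in\bar G$, and such that every coordinate of the image of a letter of $S$ has length at most $\lambda$.

For each $q\in\bar G$ of length $n$, fix a word $s_1\cdots s_n$ in $S$ representing $q$. Put $u_t=s_1\cdots s_t\in G$. Also fix an index $i$ with $|q_i|\ge n/\lambda$. The images of $u_0,\ldots,u_n$ in $\bar G_i$ take at least $n/\lambda^2$ values. So there is a set $T$ of at least $cn$ indices $t$ for which these images lie in distinct left cosets of $\bar E_i$. Here $c>0$ does not depend on $q$.

For $J\subset T$, insert $f_i^{m_i}$ into the word at each position $t\in J$. The result represents
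$$w(q,J)=\Big(\prod_{t\in J}u_tf_i^{m_i}u_t^{-1}\Big)u_n,$$
where the product is taken in increasing order. Its length is at most $n+\Lambda\,\sharp J$, where $\Lambda=\max_j|f_j^{m_j}|$.

The map $(q,J)\mapsto w(q,J)$ is injective. Indeed, the image of $w(q,J)$ in $\bar G$ is $q$. The class of $w(q,J)u_n^{-1}$ in the abelianization of $N_i$ then determines $J$, since the factors give distinct basis vectors up to sign. Hence, for $s>\omega$,
$$\sum_{q\in\bar G}e^{-s|q|}\big(1+e^{-s\Lambda}\big)^{c|q|}\le\sum_{w\in G}e^{-s|w|}<\infty.$$
Letting $s$ decrease to $\omega$ gives
$$\bar\omega\le\max\{0,\ \omega-c\log(1+e^{-\omega\Lambda})\}.$$
As $G$ contains a non-abelian free group, $\omega>0$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm: AH}]
Let $C$ be the constant from the quasi-tree case of Theorem~\ref{Thm: basepoint}. Construct $N$ as above with $r=2(R+C)$. Let $x$ be a point of the product. If $g,g'\in\stab_{R+C}(x)$ have the same image in $\bar G$, then $g^{-1}g'\in N$ moves $x$ by at most $r$. So $g=g'$ by Proposition~\ref{Prop: filling}(1). Therefore
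$$\sup_x\sharp\big(\stab_{R+C}(x)\cap S^{\le n}\big)\le e^{\bar\omega n+o(n)}.$$
By Theorem~\ref{Thm: basepoint}, the set of $g$ with $\max_i\tau_i(g)\le R$ has growth rate at most $(l\omega+\bar\omega)/(l+1)$. This is less than $\omega$ by Lemma~\ref{Lem: tight}.

For the last assertion, every acylindrically hyperbolic group has a non-elementary acylindrical action on a Cayley graph that is a quasi-tree \cite{Bal17}. In a finitely generated group, the hyperbolic elements of an acylindrical action are Morse \cite{Sis16,Osi16}.
\end{proof}

\subsection{Examples}

\begin{example}\label{Exa: sharp}
The upper bounds in Theorems~\ref{Thm: criterion} and~\ref{Thm: RD} are attained. Let $A=\mathbb Z/2*\mathbb Z/2*\mathbb Z/2$, and let $G=A\times F_2$ act on the Cayley tree $X$ of $A$. Let $S$ be the Cartesian product of the two standard unit balls. Then $S^{\le n}$ is a product of balls, so $\omega=\log6$ and $\sigma(X)=\sigma_0(X)=\log3$. The conjugates of the generators of $A$ are elliptic and have growth rate $\frac12\log2$ in $A$. Hence
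$$\nu(X)\ge\tfrac12\log2+\log3=\frac{\omega+\sigma(X)}2.$$
\end{example}

\begin{example}\label{Exa: lamp}
Without rapid decay, one basepoint is not enough. Let
$$G=\Big(\bigoplus_{\mathbb Z}\mathbb Z/2\Big)\rtimes D_\infty$$
act on $X=\mathbb R$ through $D_\infty$. Take as generators the lamp $a$ at $0$, the unit translation $t$ and the reflection $\iota$ in $0$. Every word can be rewritten, without becoming longer, so that $\iota$ occurs at most once, at the end. The elements of the coset $\langle a,t\rangle\iota$ act as reflections and have full growth. So $\nu(X)=\omega$. Counting positive words in $t$ and $at$ gives $\omega\ge\log\frac{1+\sqrt5}2$.

Now take a word of length at most $n$ that moves $0$ by at most $\varepsilon n$. Suppose that it visits an interval of length $k$ and leaves $j$ lamps lit. Then $2k+j\le(1+\varepsilon)n$. Put $x=3/4$, so that $x^2(1+x)<1$. Up to a polynomial factor, the number of elements represented by such words is at most
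$$\sum_{k,j}\binom{k+1}{j}x^{2k+j-(1+\varepsilon)n}=O\big((4/3)^{(1+\varepsilon)n}\big).$$
So $\sigma_0(X)\le\log\frac43<\omega=\nu(X)$.
\end{example}

\begin{example}\label{Exa: critical}
Let $F_2\times F_2$ and $F_2\times F_3$, with their standard generators, act on the Cayley trees of their factors. In both cases the second factor has full growth and fixes the first tree pointwise, so $\sigma(X_1)=\omega$. For $F_2\times F_2$, the ball of radius $n$ has on the order of $n3^n$ elements, of which $O(3^n)$ lie outside $\sh(G)$. So $\sh(G)$ is generic, though not exponentially generic. For $F_2\times F_3$ it is not generic \cite{CW25}. Thus the critical case is not determined by growth rates alone.
\end{example}

\end{document}
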